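\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\DeclareFontEncoding{OT2}{}{}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\dv}{\mathrm{div}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\tr}{tr}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}

\begin{document}

\title[A short proof of duality for 1-motives]{A short proof of arithmetic duality for 1-motives over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

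\begin{abstract}
We give short proofs of Gonz\'alez-Avil\'es' duality theorems for the Tate--Shafarevich groups of finite group schemes and of 1-motives over a global function field. For 1-motives, a single descent at finite level determines the kernels of the pairing and also supplies the finiteness needed to pass to the generic point.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $K$ is the function field of a smooth, projective and connected curve $X$ over a finite field of characteristic $p$. Group schemes are commutative, cohomology is fppf (hyper)cohomology, and $\Sha^i(K,F)$ is the group of classes in $H^i(K,F)$ that vanish over every completion $K_v$. We reprove two theorems whose $p$-primary parts are the main results of C.~D.~Gonz\'alez-Avil\'es in \cite{GA}.

\begin{theorem}\label{thmN}
If $N$ is a finite $K$-group scheme with Cartier dual $N^d$, then $\Sha^1(K,N)$ and $\Sha^2(K,N^d)$ are finite and canonically dual to each other.
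\end{theorem}

The Poitou--Tate sequence comes with it (Theorem \ref{PT}). The second theorem is our principal concern.

\begin{theorem}\label{thmM}
If $M$ and $M^*$ are dual 1-motives over $K$ and $\ell$ is a prime, possibly equal to $p$, then there is a canonical pairing
\[
\Sha^1(K,M)(\ell)\times\Sha^1(K,M^*)(\ell)\to\Q/\Z
\]
of $\ell$-primary groups of finite cotype. On each side, its kernel is the maximal divisible subgroup.
\end{theorem}

We assume two duality theorems, both of which are also assumed in \cite{GA}: flat duality for finite group schemes on an open set $U\subset X$ (Theorem \ref{AMM}) and local duality for 1-motives (Theorem \ref{local}). As in \cite{GA} and in the work of D.~Harari and T.~Szamuely over number fields \cite{HS}, we study the group $D^i(U,F)$ of classes on $U$ that vanish at the primes outside $U$, and then shrink $U$. The proof is shortened in three places.

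First, the kernels are found in one step. In \cite[\S5]{GA}, following \cite[Corrigenda]{HS}, a duality theorem proved with $p$-adic realizations shows that a class in the kernel is divisible in $H^1(U,\cM)$. A descent \cite[Lemmas 5.5 and 5.6]{GA}, which goes back to Cassels and Tate (see \cite[\S I.6]{ADT}), then shows that it is divisible in $D^1(U,\cM)$. We use the same descent, but observe that when it is run in $H^2_c$ the preliminary divisibility is superfluous. No $p$-adic realization occurs. Statements at finite level like our Theorem \ref{descent} are classical for abelian varieties; for Galois modules of order prime to $p$, see A.~Morgan and A.~Smith \cite{MS}.

Second, finiteness is obtained by counting characters, a substitute for the familiar remark that a compact discrete group is finite. Thus Raynaud's embedding theorem, the Mordell--Weil theorem and J.~S.~Milne's theorem \cite{Mi70} on the $p$-torsion of $\Sha^1(K,A)$ are not used; the last of these is a special case of Theorem \ref{thmM}. For finite group schemes, the closest earlier treatments after \cite{GA} are those of K.~\v{C}esnavi\v{c}ius \cite{Ces}, who derives the Poitou--Tate sequence using the topology of adelic cohomology, and of C.~Demarche and D.~Harari \cite{DH}, who draw finiteness statements from flat duality.

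Third, for $V\subset U$ the group $D^i(V,F)$ is a subquotient of $D^i(U,F)$, so we simply choose $U$ to make it as small as possible. This is a variant of the descending chain arguments of \cite{HS,GA,HS16}, which are applied to subgroups of $H^i(K,F)$. Subquotients control the kernel of the restriction to $K$ as well as its image. This makes the flasque resolutions and the injectivity lemmas of \cite[\S6]{GA} unnecessary.

Section 2 sets up the pairings and the passage from $U$ to $K$, and Section 3 collects what we need about 1-motives. Finite group schemes are treated in Section 4. Section 5 contains the descent, and Theorem \ref{thmM} is deduced in Section 6. We do not discuss the complementary pairing between $\Sha^0$ and $\Sha^2$ of 1-motives \cite[Theorem 6.9]{GA}.

\section{Preliminaries}

For an abelian group $B$, the symbols $B_n$, $B(\ell)$ and $B_{\dv}$ denote the $n$-torsion, the $\ell$-primary torsion and the maximal divisible subgroup. We put $B^\vee=\operatorname{Hom}(B,\Q/\Z)$, with no continuity condition; this is an exact functor. A group of finite exponent is a direct sum of cyclic groups, so
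\begin{equation}\label{count}
|B^\vee|=2^{|B|}\quad\text{if $B$ is infinite and of finite exponent.}
\end{equation}

An $\ell$-primary group $B$ is of \emph{finite cotype} if $B_\ell$ is finite. It is then the sum of $(\Q_\ell/\Z_\ell)^{r(B)}$ and a finite group, and $B_{\dv}=\bigcap_m\ell^mB$. Define its \emph{size} to be $s(B)=(r(B),|B/B_{\dv}|)$. Sizes are well-ordered by the lexicographic order.

\begin{lemma}\label{size}
Let $B$ be of finite cotype, $B'\subset B$ a subgroup and $f\colon B'\to C$ a surjective homomorphism. Then $s(C)\leq s(B)$. If equality holds, then $B'=B$ and $\Ker f\subset B_{\dv}$.
\end{lemma}

\begin{proof}
We have $r(C)\leq r(B')\leq r(B)$. If these numbers agree, then $B'_{\dv}=B_{\dv}$, so $C/C_{\dv}$ is a quotient of the subgroup $B'/B_{\dv}$ of $B/B_{\dv}$. If the orders also agree, then $B'=B$ and $B/B_{\dv}\to C/C_{\dv}$ is bijective.
\end{proof}

From now on, an \emph{open set} is a nonempty affine open subscheme of $X$. Let $U$ be one, and let $F$ be a bounded complex of sheaves on its big fppf site. For a morphism $Z\to U$, let $H^i(U,Z;F)$ be the relative cohomology, i.e., that of $\operatorname{Cone}(R\Gamma(U,F)\to R\Gamma(Z,F))[-1]$. As in \cite[\S2]{DH}, put
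\[
Z_U=\coprod_{v\notin U}\Spec K_v,\qquad H^i_c(U,F)=H^i(U,Z_U;F).
\]
Writing $L^i(U,F)=\bigoplus_{v\notin U}H^i(K_v,F)$, we have an exact sequence
\begin{equation}\label{les}
L^{i-1}(U,F)\xrightarrow{\ \partial\ }H^i_c(U,F)\xrightarrow{\ \iota\ }H^i(U,F)\xrightarrow{\ \lambda\ }L^i(U,F),
\end{equation}
and we set $D^i(U,F)=\im\iota=\Ker\lambda$. By class field theory there is a unique isomorphism $\tr_U\colon H^3_c(U,\Gm)\to\Q/\Z$ such that $\tr_U\circ\,\partial=\sum_{v\notin U}\inv_v$ (see \cite[\S II.2]{ADT}).

Given a map $F\otimes^{\mathbf L}F'\to\Gm[k]$ and degrees with $i+i'+k=3$, put $\langle c,b\rangle=\tr_U(c\cup b)$ for $c\in H^i_c(U,F)$ and $b\in H^{i'}(U,F')$. We use the same notation with $F$ and $F'$ exchanged. For $w\in L^{i-1}(U,F)$ and $c'\in H^{i'}_c(U,F')$,
\begin{equation}\label{rules}
\langle\partial w,b\rangle=\pm\sum_{v\notin U}\inv_v(w_v\cup b_v),\qquad
\langle c,\iota c'\rangle=\pm\langle c',\iota c\rangle.
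\end{equation}
Here and below, signs depend only on the degrees. These are the usual rules for relative cup products. Explicitly, in Godement resolutions a relative cocycle is a pair $(a,\alpha)$ with $da=0$ and $d\alpha=a|_Z$, and $(a,\alpha)\cup b=(ab,\alpha\, b|_Z)$. The first rule is the case $a=0$. If $c=(a,\alpha)$ and $c'=(b,\beta)$, then $c\cup\iota c'=(ab,\alpha\,d\beta)$ and $\iota c\cup c'=(ab,(-1)^i(d\alpha)\beta)$ differ by the coboundary $(0,\pm d(\alpha\beta))$. The second rule now follows from graded commutativity.

By \eqref{rules}, the formula $\{\iota c,b\}=\langle c,b\rangle$ defines a pairing
\begin{equation}\label{pairing}
\{-,-\}\colon D^i(U,F)\times D^{i'}(U,F')\to\Q/\Z,
\end{equation}
and exchanging $F$ and $F'$ transposes it, up to sign.

\begin{theorem}[Artin--Mazur--Milne]\label{AMM}
If $\cN$ is a finite flat $U$-group scheme and $0\leq i\leq3$, then $\langle-,-\rangle$ induces an isomorphism $H^i_c(U,\cN)\simeq H^{3-i}(U,\cN^d)^\vee$.
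\end{theorem}

\begin{proof}
This is \cite[Theorem III.8.2]{ADT}; a complete proof is given in \cite[Theorem 1.1]{DH}.
\end{proof}

We now vary $U$. Let $\cO_v^h$ and $\cO_v$ be the henselization and the completion of $\cO_{X,v}$. Call $F$ \emph{admissible} if its terms are group schemes locally of finite presentation and, for all $v\in U$ and all $i$, the map $H^i_v(\cO^h_v,F)\to H^i_v(\cO_v,F)$ on cohomology supported at the closed point is bijective. Flat affine group schemes of finite type are admissible \cite[Lemma 2.6]{DH}. This covers $\Gm$ and finite flat group schemes.

Let $F$ be admissible, let $V\subset U$ be open and put $Z_{U,V}=Z_U\sqcup\coprod_{v\in U\setminus V}\Spec\cO_v$. The restriction map
\begin{equation}\label{excision}
H^i(U,Z_{U,V};F)\to H^i_c(V,F)
\end{equation}
is bijective. Indeed, the pair $(U,V)$ has relative cohomology $\bigoplus_{v\in U\setminus V}H^*_v(\cO_v^h,F)$ by \'etale excision, the pair $(Z_{U,V},Z_V)$ has relative cohomology $\bigoplus_{v\in U\setminus V}H^*_v(\cO_v,F)$, and the two agree. Inverting \eqref{excision} and restricting to $(U,Z_U)$, we obtain a map $\varepsilon\colon H^i_c(V,F)\to H^i_c(U,F)$. For $F=\Gm$ we have $\tr_U\circ\,\varepsilon=\tr_V$, as one sees on the image of $\operatorname{Br}(K_v)$ for a single $v\notin U$. Naturality of $\iota$ and of the cup product therefore gives
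\begin{equation}\label{proj}
(\iota\varepsilon c)|_V=\iota c,\qquad\langle\varepsilon c,b\rangle=\langle c,b|_V\rangle
\end{equation}
for $c\in H^i_c(V,F)$ and $b\in H^{i'}(U,F')$.

\begin{proposition}\label{shrink}
Let $F$ be admissible over an open set $U_0$, and fix $i$ and $\ell$. Suppose that, for every open $U\subset U_0$, the group $D^i(U,F)$ is torsion and $D(U):=D^i(U,F)(\ell)$ is of finite cotype. Then every sufficiently small open set $U$ has the following properties.
\begin{enumerate}
\item[(a)] $D(U)\subset\iota\varepsilon H^i_c(V,F)$ for every open $V\subset U$.
\item[(b)] Restriction to $K$ maps $D(U)$ onto $\Sha^i(K,F)(\ell)$, with kernel contained in $D(U)_{\dv}$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $V\subset U$, let $B'\subset D(U)$ be the $\ell$-primary part of the torsion group $\iota\varepsilon H^i_c(V,F)$. By \eqref{proj}, restriction maps $B'$ onto $D(V)$. Hence $s(D(V))\leq s(D(U))$, and the size takes its minimum value on all sufficiently small $U$. For such $U$, Lemma \ref{size} gives $B'=D(U)$, which is (a). It also shows that $D(U)$ maps onto $D(V)$ with kernel in $D(U)_{\dv}$.

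As $V$ may omit any given prime, the elements of $D(U)$ vanish over every $K_v$. Now $H^i(K,F)=\varinjlim_VH^i(V,F)$, since $F$ is locally of finite presentation (see, e.g., \cite[Lemma 2.1]{Ces}). So a class in $\Sha^i(K,F)(\ell)$ comes from some $D(V)$, hence from $D(U)$. Likewise, a class in $D(U)$ that vanishes over $K$ vanishes over some $V$, hence lies in $D(U)_{\dv}$.
\end{proof}

Suppose that $U$ has these properties for both $(F,i)$ and $(F',i')$. Writing $a=\iota\varepsilon c$ and using \eqref{proj}, we find that
\begin{equation}\label{indep}
\{a,b\}=\{a|_V,b|_V\}
\end{equation}
for $a\in D^i(U,F)(\ell)$, $b\in D^{i'}(U,F')(\ell)$ and every open $V\subset U$.

\section{Background on 1-motives}

We refer to \cite[\S10]{De} and \cite[\S1]{HS} for the basic theory. A 1-motive over $U$ is a complex $\cM=[\mathcal Y\to\mathcal G]$ in degrees $-1$ and $0$, where $\mathcal Y$ is \'etale locally $\Z^r$ and $\mathcal G$ is an extension of an abelian scheme $\mathcal A$ by a torus $\mathcal T$. Its dual $\cM^*$ comes with a map $\cM\otimes^{\mathbf L}\cM^*\to\Gm[1]$, whose transpose identifies $\cM$ with $\cM^{**}$.

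For $n\geq1$, let $P$ be the complex $\Z\xrightarrow{n}\Z$ in degrees $0$ and $1$. Then $\cM\otimes P$ is quasi-isomorphic to a finite flat group scheme $\cM_n$, an extension of $\mathcal Y/n$ by $\mathcal G_n$. The maps $P\to\Z$ and $\Z\to P[1]$ give the Kummer triangle
\[
\cM_n\xrightarrow{\ \kappa\ }\cM\xrightarrow{\ n\ }\cM\xrightarrow{\ \delta\ }\cM_n[1].
\]
The self-duality $P\otimes P\to\Z[-1]$ yields the Weil pairing $\cM_n\otimes^{\mathbf L}\cM_n^*\to\Gm$. It identifies $\cM^*_n$ with $(\cM_n)^d$, since it induces the usual Cartier dualities on the graded pieces $\mathcal T_n$, $\mathcal A_n$ and $\mathcal Y/n$. Under the self-duality of $P$, the maps $P\to\Z$ and $\Z\to P[1]$ are transposes of each other up to sign. Therefore
\begin{equation}\label{kummer}
\langle\delta c,x\rangle=\pm\langle c,\kappa x\rangle\qquad\bigl(c\in H^1_c(U,\cM),\ x\in H^1(U,\cM^*_n)\bigr).
\end{equation}

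The next lemma also follows from a result of T.~Suzuki \cite[Proposition 2.6.2]{Su}.

\begin{lemma}\label{adm}
Every 1-motive over $U$ is admissible.
\end{lemma}

\begin{proof}
It suffices to treat $E=\mathcal Y$ and $E=\mathcal G$. Multiplication by any $n\geq1$ on $E$ has finite flat, hence admissible, kernel and cokernel. So the cone of $R\Gamma_v(\cO^h_v,E)\to R\Gamma_v(\cO_v,E)$ has uniquely divisible cohomology, and we may check that it vanishes after tensoring with $\Q$. Since $E$ is smooth, its higher cohomology over $\cO_v^h$, $\cO_v$ and their fraction fields $K_v^h$, $K_v$ is Galois cohomology (of the residue field, in the first two cases), and is thus torsion. It remains to see that
\[
E(K_v^h)/E(\cO_v^h)\to E(K_v)/E(\cO_v)
\]
is bijective. It is injective because $K_v^h\cap\cO_v=\cO_v^h$. It is surjective because $E(\cO_v)$ is open in $E(K_v)$, while $E(K_v^h)$ is dense by smoothness and Hensel's lemma.
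\end{proof}

Now let $M=[Y\to G]$ be a 1-motive over $K_v$. The image of $G(K_v)$ in $H^0(K_v,M)$ has finite index, since $H^1(K_v,Y)$ is finite. Give this image the quotient topology and declare it open.

\begin{theorem}[Harari--Szamuely]\label{local}
The pairing $(w,b)\mapsto\inv_v(w\cup b)$ induces a perfect duality between the completion of $H^0(K_v,M)$ with respect to its open subgroups of finite index and the discrete group $H^1(K_v,M^*)$.
\end{theorem}

\begin{proof}
This is \cite[Theorem 2.3(2)]{HS}, which includes characteristic $p$.
\end{proof}

\begin{corollary}\label{localcor}
The map $H^0(K_v,M)\to(H^1(K_v,M^*)_n)^\vee$ is surjective for every $n\geq1$, and $H^1(K_v,M^*)$ is countable.
\end{corollary}

\begin{proof}
The $K_v$-analytic group $G(K_v)$ is compactly generated, being an extension of an open subgroup of the compact group $A(K_v)$ by $T(K_v)$. So if $C\subset G(K_v)$ is a compact open subgroup, then $H^0(K_v,M)$ is finitely generated modulo the image of $C$. By the theorem, the map in the statement is continuous with dense image, and its target is a profinite group killed by $n$. Its image is a finite union of translates of the image of $C$, hence closed, and surjectivity follows. Finally, the compact metrizable group $C$ has only countably many continuous characters, and each is induced by at most countably many homomorphisms $H^0(K_v,M)\to\Q/\Z$.
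\end{proof}

\section{Poitou--Tate duality for finite group schemes}

\begin{proposition}\label{finite}
If $\cN$ is a finite flat group scheme over an open set $U$ and $0\leq i\leq3$, then \eqref{pairing} is a perfect pairing between the groups $D^i(U,\cN)$ and $D^{3-i}(U,\cN^d)$, and these groups are finite.
\end{proposition}

\begin{proof}
By Theorem \ref{AMM}, the map $H^i_c(U,\cN)\to D^{3-i}(U,\cN^d)^\vee$ is surjective. A class $c$ is in its kernel exactly when $\langle c,\iota c'\rangle=\pm\langle c',\iota c\rangle$ vanishes for all $c'\in H_c^{3-i}(U,\cN^d)$. By Theorem \ref{AMM} for $\cN^d$, this means that $\iota c=0$. Thus $D^i(U,\cN)\simeq D^{3-i}(U,\cN^d)^\vee$, and by symmetry $D^{3-i}(U,\cN^d)\simeq D^i(U,\cN)^\vee$. If these groups were infinite, each would have larger cardinality than the other by \eqref{count}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmN}]
We may assume that $N$ is $\ell$-primary. Extend it to a finite flat group scheme $\cN$ over some open set. A finite group has no nonzero divisible subgroup, so Proposition \ref{shrink}(b) gives $D^i(U,\cN)\simeq\Sha^i(K,N)$ for small $U$ and $0\leq i\leq3$, and similarly for $N^d$. Now apply Proposition \ref{finite}. The pairing is canonical by \eqref{indep}, since two models of $N$ agree on a smaller open set.
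\end{proof}

Put $P^i(U,\cN)=L^i(U,\cN)\times\prod_{v\in U}H^i(\cO_v,\cN)$, and let $P^i(K,N)=\varinjlim_UP^i(U,\cN)$ be the restricted product. For $\xi\in P^i(K,N)$ and $y\in H^{2-i}(K,N^d)$, set $\gamma(\xi)(y)=\sum_v\inv_v(\xi_v\cup y_v)$. The sum is finite because $\operatorname{Br}(\cO_v)=0$.

\begin{theorem}\label{PT}
For $i=0,1,2$, the following sequence is exact:
\begin{multline*}
0\to\Sha^i(K,N)\to H^i(K,N)\to P^i(K,N)\\
\xrightarrow{\ \gamma\ }H^{2-i}(K,N^d)^\vee\to\Sha^{2-i}(K,N^d)^\vee\to0.
\end{multline*}
\end{theorem}

\begin{proof}
(Cf.\ the double limit in \cite[\S2]{HSS}.) Take $\cN$ and $U$ as in the preceding proof. For $V\subset U$, let $Q_V=H^i(Z_{U,V},\cN)$ be the product of the factors of $P^i(U,\cN)$ with $v\notin V$. Consider the long exact sequence of the pair $(U,Z_{U,V})$. Its relative groups are the groups $H^j_c(V,\cN)=H^{3-j}(V,\cN^d)^\vee$ by \eqref{excision}, and their images in $H^j(U,\cN)$ are the groups $D^j(U,\cN)$ by Proposition \ref{shrink}(a). We obtain an exact sequence
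\begin{multline*}
0\to\Sha^i(K,N)\to H^i(U,\cN)\to Q_V\\
\xrightarrow{\ \gamma_V\ }H^{2-i}(V,\cN^d)^\vee\to\Sha^{2-i}(K,N^d)^\vee\to0.
\end{multline*}
By \eqref{rules} and \eqref{proj}, up to sign, $\gamma_V$ is the sum of the local pairings and the next map is restriction of characters. These sequences thus form a countable inverse system. Both $\Ker\gamma_V$, which is constant, and $\im\gamma_V$ have surjective transition maps, so the inverse limit over $V$ is exact. It has $P^i(U,\cN)$ and $H^{2-i}(K,N^d)^\vee$ as its third and fourth terms. Now take the direct limit over $U$.
\end{proof}

Since $\Sha^0$ of a finite group scheme is zero, Theorem \ref{thmN} for $N$ and $N^d$ splices these three sequences into the nine-term sequence of \cite[Theorem 4.12]{GA}. Its maps are continuous for the usual topologies because the local pairings are.

\section{1-Motives over an open set}

Fix a 1-motive $\cM$ over an open set $U$.

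\begin{lemma}\label{torsion}
The group $H^1(U,\cM)$ is torsion.
\end{lemma}

\begin{proof}
(Cf.\ \cite[Lemma 3.2]{HS}.) It suffices to consider $H^1(U,\mathcal A)$, $H^1(U,\mathcal T)$ and $H^2(U,\mathcal Y)$. The first embeds in the torsion group $H^1(K,\mathcal A)$ by properness. For the other two, restriction and corestriction along a finite \'etale cover reduce us to $\mathcal T=\Gm$ and $\mathcal Y=\Z$. Now $\operatorname{Pic}U$ is finite because $U$ is affine, and $H^2(U,\Z)=H^1(U,\Q/\Z)$ is torsion.
\end{proof}

\begin{theorem}\label{descent}
For every $n\geq1$, the group $D^1(U,\cM^*)_n$ is finite, and its annihilator in $D^1(U,\cM)$ under \eqref{pairing} is $nD^1(U,\cM)$.
\end{theorem}

\begin{proof}
Define a Selmer group $S$ by the exact sequence
\[
0\to S\to H^1(U,\cM_n^*)\xrightarrow{\ \lambda\kappa\ }L^1(U,\cM^*)_n.
\]
The Kummer triangle shows that $\kappa(S)=D^1(U,\cM^*)_n$. We dualize this sequence. By Theorem \ref{AMM}, the dual of $H^1(U,\cM_n^*)$ is $H^2_c(U,\cM_n)$. By Corollary \ref{localcor}, every character of $L^1(U,\cM^*)_n$ is given by some $w\in L^0(U,\cM)$. By \eqref{rules} and \eqref{kummer}, its pullback is
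\[
x\mapsto\sum_{v\notin U}\inv_v(w_v\cup(\kappa x)_v)=\pm\langle\partial w,\kappa x\rangle=\pm\langle\delta\partial w,x\rangle.
\]
Hence the following sequence is exact:
\begin{equation}\label{key}
L^0(U,\cM)\xrightarrow{\ \delta\partial\ }H^2_c(U,\cM_n)\to S^\vee\to0.
\end{equation}
Both assertions will be read off from it.

Clearly $nD^1(U,\cM)$ annihilates $D^1(U,\cM^*)_n$. Conversely, suppose that $a=\iota c$ annihilates this group, where $c\in H^1_c(U,\cM)$. Then $\langle\delta c,x\rangle=\pm\{a,\kappa x\}=0$ for all $x\in S$. By \eqref{key}, $\delta c=\delta\partial w$ for some $w$. So $c-\partial w=nc'$ with $c'\in H^1_c(U,\cM)$, and $a=n\,\iota c'$ lies in $nD^1(U,\cM)$.

Next, $\delta\partial=\pm\partial\delta$, and the cokernel of $\delta\colon L^0(U,\cM)\to L^1(U,\cM_n)$ is $L^1(U,\cM)_n$. Thus \eqref{key} and the sequence \eqref{les} for $\cM_n$ give an exact sequence
\[
L^1(U,\cM)_n\to S^\vee\to D^2(U,\cM_n)\to0.
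\]
The left-hand group is countable by Corollary \ref{localcor}, applied to $\cM^*$, and $D^2(U,\cM_n)$ is finite by Proposition \ref{finite}. So $S^\vee$ is countable. By \eqref{count}, $S$ is finite, and hence so is $\kappa(S)$.
\end{proof}

\begin{corollary}\label{overU}
For every prime $\ell$, the groups $D^1(U,\cM)(\ell)$ and $D^1(U,\cM^*)(\ell)$ are of finite cotype, and the kernels of the pairing \eqref{pairing} between them are their maximal divisible subgroups.
\end{corollary}

\begin{proof}
Apply the theorem to $\cM$ and to $\cM^*$ with $n=\ell^m$. The case $m=1$ gives finite cotype. Letting $m$ vary, we see that the kernel in either group $B$ is $\bigcap_m\ell^mB=B_{\dv}$.
\end{proof}

\section{1-Motives over the function field}

\begin{proof}[Proof of Theorem \ref{thmM}]
Extend $M$ to a 1-motive $\cM$ over some open set. By Lemmas \ref{adm} and \ref{torsion} and Corollary \ref{overU}, Proposition \ref{shrink} applies to $\cM$ and $\cM^*$ with $i=1$. For small $U$ we therefore have surjections
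\[
D^1(U,\cM)(\ell)\to\Sha^1(K,M)(\ell),\qquad D^1(U,\cM^*)(\ell)\to\Sha^1(K,M^*)(\ell)
\]
whose kernels lie in the maximal divisible subgroups. By Corollary \ref{overU}, the two targets are of finite cotype and \eqref{pairing} descends to a pairing between them. On each side, the kernel of this pairing is the image of the maximal divisible subgroup of the source. That image is divisible and of finite index, so it is the maximal divisible subgroup of the target.

By \eqref{indep}, the pairing does not change when $U$ shrinks. Two models of $M$ agree on a smaller open set, so it depends on neither $U$ nor $\cM$. For $\ell=p$ it is the pairing of \cite[Theorem 6.6]{GA}, which is defined by the same cup product on a small open set.
\end{proof}

\end{document}
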